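\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\CP}{\mathbb C\mathbf P}
\newcommand{\cy}[1]{\bZ/{#1}\bZ}
\newcommand{\bZp}{\bZ_{(p)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Homologically Trivial Actions on Rational Homology Spheres]
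{Homologically Trivial Free Actions on Rational Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite group acts freely, by diffeomorphisms isotopic to the identity, on a simply connected rational homology sphere of each large dimension $n\equiv 3 \pmod 4$. In these dimensions the maximal rank of a free homologically trivial action is $n-O(1)$. For $n\equiv 1\pmod 4$ we find an obstruction which forces the Sylow $p$--subgroups to be cyclic for all $p\ge 3n$.
\end{abstract}

\maketitle

\section{Introduction}

Adem and Hambleton \cite{AH} proved that a finite group which acts freely on a rational homology $3$--sphere, and induces the identity on integral homology, is the quotient of a group of period two or four by a central cyclic subgroup. In \cite[Remark 3.7]{AH} they posed the problem of determining the groups with such actions in higher dimensions. They noted that the rank is at most $n-2$ on a simply connected rational homology $n$--sphere, and they expected further group theoretic restrictions. In this article we show that in large dimensions $n\equiv 3\pmod 4$ there are no restrictions at all, while in dimensions $n\equiv 1\pmod 4$ there is a new one at every large prime.

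Manifolds and actions are smooth, and a \emph{rational homology $n$--sphere} is a closed oriented $n$--manifold with the rational homology of $S^n$. An action is \emph{homologically trivial} if it is trivial on integral homology. By the Lefschetz theorem, a non-trivial group can act freely and homologically trivially on a rational homology $n$--sphere only if $n$ is odd.

The standard examples of free homologically trivial actions come from free actions of a compact connected Lie group $U$, by restriction to a finite subgroup $G$. On a rational homology sphere this requires $U$ to have rank one. We will instead glue two copies of a free $U$--manifold by a diffeomorphism which commutes with $G$, but not with $U$. Our main result is

\begin{thma}
Let $G$ be a finite subgroup of $SU(m)$, $m\ge2$, and let $n\equiv 3\pmod 4$ with $n\ge 12m^2$. Then $G$ acts freely on a simply connected rational homology $n$--sphere by diffeomorphisms isotopic to the identity. In particular, every finite group acts freely and homologically trivially on a simply connected rational homology sphere.
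\end{thma}

The closest earlier results give up one of the two requirements. Free actions of arbitrary finite groups on rational homology spheres are due to Browder and Hsiang \cite{BH}, Pardon \cite{Pa}, and Cooper and Long \cite{CL}, and Weinberger \cite{We} studied actions which are trivial on homology once $|G|$ is inverted. These constructions do not make the action trivial on the $|G|$--torsion. On the other hand, \"Unl\"u and Yal\c c\i n \cite{UY} and Davis \cite{Da2} constructed free homologically trivial actions of all finite groups on products of spheres.

For abelian groups we can show that the rank bound of \cite{AH} is sharp up to an additive constant.

\begin{thmb}
Let $n\equiv 3\pmod 4$, $n\ge 7$. Every finite abelian group of rank at most $n-19$ acts freely and homologically trivially on a simply connected rational homology $n$--sphere. No abelian group of rank greater than $n-3$ does so.
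\end{thmb}

In dimensions $n\equiv 1\pmod 4$ there are classical semicharacteristic obstructions to free actions (see Lee \cite{Lee}, Stong \cite{St} and Davis \cite{Da1}). They are $2$--primary, and do not restrict groups of odd order. We show that homological triviality produces an obstruction at odd primes.

\begin{thmc}
Let $G$ act freely and homologically trivially on a rational homology $n$--sphere, where $n\equiv 1\pmod 4$ and $n\ge5$. Then the Sylow $p$--subgroups of $G$ are cyclic for every prime $p\ge 3n$. If all the primes dividing $|G|$ are at least $3n$, then $G$ is cyclic.
\end{thmc}

Thus for a prime $p\ge 3n$, the largest $r$ such that $(\cy p)^r$ acts freely and homologically trivially on a simply connected rational homology $n$--sphere is $0$ if $n$ is even, is $1$ if $n\equiv1\pmod 4$, and lies between $n-19$ and $n-3$ if $n\equiv 3\pmod 4$ and $n\ge7$. We have not settled the existence problem in the second case when $n$ is large compared with $p$.

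\begin{question}
Does every group of odd order act freely and homologically trivially on a rational homology $n$--sphere, for all large $n\equiv1\pmod 4$?
\end{question}

The paper is arranged as follows: in \S2 we use finiteness theorems from surgery theory to reduce the existence problem to a condition on Betti numbers; in \S3 we prove Theorem C and the upper bound in Theorem B; and in \S4 we satisfy the Betti number condition, which completes the proofs of Theorems A and B.

\section{Application of surgery methods}

Throughout this section $U$ is a compact connected Lie group and $G\subset U$ is a finite subgroup. We write $b_i$ for rational Betti numbers. The first result is an equivariant variant of Sullivan's finiteness arguments \cite[\S13]{Su}; see \cite{Tr} and \cite{BKK} for related results on manifolds with finite fundamental group.

\begin{proposition}\label{prop:power}
Let $U$ act freely on a closed, simply connected, stably parallelizable manifold $N$ of even dimension at least $6$. Then every homotopy equivalence $\varphi\colon N\to N$ has a positive power which is homotopic to a $G$--equivariant diffeomorphism.
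\end{proposition}

\begin{proof}
We first find an equivariant map. Let $\hAut(N)$ be the monoid of self-equivalences of $N$, and $\hAut_1(N)$ its identity component. Fibrations over a based connected complex $X$, together with an identification of the fibre over the base point with $N$, are classified by based homotopy classes of maps $X\to B\hAut(N)$. The group $\pi_0\hAut(N)$ acts on this set by changing the identification.

Let $X$ be the $s$--skeleton of $BG$, where $s>\dim N$, and consider the fibration $\widetilde X\times_GN\to X$. Its classifying map extends over $BG$, and the extension lifts to the simply connected space $B\hAut_1(N)$ because $U$ is connected. The same holds for every class in its orbit. The homotopy groups of $B\hAut_1(N)$ are finitely generated, and $H^i(G;A)$ is finite for $i>0$ and $A$ finitely generated. By induction up the Postnikov tower, the based maps $BG\to B\hAut_1(N)$ have only finitely many restrictions to $X$, up to homotopy. The orbit is therefore finite, and some power $\varphi^q$, $q>0$, fixes our class.

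This means that $\varphi^q$ extends to a fibre homotopy equivalence of $\widetilde X\times_G N$. Equivalently, there is a $G$--map $\Phi\colon \widetilde X\times N\to N$ whose restriction to $\{x_0\}\times N$ is homotopic to $\varphi^q$. Since $\widetilde X$ is $(s-1)$--connected and $G$ acts freely on $N$, there is a $G$--map $\sigma\colon N\to\widetilde X$, and it is non-equivariantly null-homotopic. Then $h=\Phi\circ(\sigma,\mathrm{id})$ is a $G$--map homotopic to $\varphi^q$.

Next we make this map simple. It induces a self-equivalence $\bar h$ of $Q=N/G$ which is the identity on $\pi_1(Q)=G$, and it has a torsion $\tau(h)\in K_1(\bZ G)$ with $\tau(h^j)=j\tau(h)$. The component of $\tau(h)$ in $K_1(\bC G)=\prod\bC^\times$ at an irreducible representation $V$ is the alternating product of the determinants of $\bar h$ on $H_*(Q;V)$. For non-trivial $V$ these homology groups vanish, since $G$ acts trivially on $H_*(N;\bQ)$. For trivial $V$ the product is $\pm1$. As the kernel $SK_1(\bZ G)$ of $K_1(\bZ G)\to K_1(\bC G)$ is finite \cite[Chap.~2]{Ol}, the element $\tau(h)$ has finite order. Replacing $h$ by a power, we may assume that $\bar h$ is simple.

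Finally, consider the smooth surgery exact sequence \cite[Chap.~10]{W3}
$$L^s_{\dim Q+1}(\bZ G)\to \mathcal S^s(Q)\to [Q,\mathsf G/\mathsf O].$$
The surgery group is finite, since $\dim Q+1$ is odd \cite{W2}. The rational Pontryagin classes of $Q$ vanish, because those of $N$ do. Hence the normal invariants of the maps $\bar h^j$ all lie in the torsion subgroup of $[Q,\mathsf G/\mathsf O]$, which is finite. So the $\bar h^j$ represent only finitely many elements of $\mathcal S^s(Q)$. If $\bar h^j$ and $\bar h^{j'}$ represent the same element and $j>j'$, then $\bar h^{j-j'}$ is homotopic to a diffeomorphism of $Q$. Lifting the homotopy, starting at $h^{j-j'}$, gives the required equivariant diffeomorphism.
\end{proof}

Suppose that $N$ is the boundary of a compact free $U$--manifold $W$. For a $G$--equivariant diffeomorphism $f$ of $N$, the twisted double
$$M(f)=W\cup_fW$$
is a closed manifold with a free $G$--action.

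\begin{proposition}\label{prop:isotopy}
Let $N=\partial W$ be as in Proposition \ref{prop:power}, and assume that $U$ is simply connected. Then for some $q>0$, every element of $G$ acts on $M(f^q)$ by a diffeomorphism isotopic to the identity.
\end{proposition}

\begin{proof}
Let $\rho\colon U\to\Diff_0(N)$ be the action. It lifts to a homomorphism $\tilde\rho$ into the universal covering group of $\Diff_0(N)$. The homomorphisms from $G$ to this covering group which lift $\rho|_G$ form a torsor under $\Hom(G,\pi_1\Diff_0(N))$. This set is finite, because $\pi_1\Diff_0(N)$ is finitely generated for a closed simply connected manifold of even dimension at least $6$ \cite[Theorem A]{BKK}. Conjugation by $f$ permutes these lifts, so conjugation by some $f^q$ fixes $\tilde\rho|_G$.

Let $\gamma_t$ be a path in $U$ from $1$ to $g\in G$. By the choice of $q$, the paths $\rho(\gamma_t)$ and $f^{-q}\rho(\gamma_t)f^q$ in $\Diff_0(N)$ are homotopic relative to their end points. Write $M(f^q)=W\cup (N\times[0,1])\cup W$. Let $\gamma_t$ act on the two copies of $W$, and use a smoothing of the homotopy on the slices of $N\times[0,1]$. This is an isotopy from the identity to $g$.
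\end{proof}

We can now give a criterion for existence.

\begin{theorem}\label{thm:criterion}
Let $n=2k+1$, with $k\ge3$ odd. Suppose that $U$ acts freely on a compact, simply connected, parallelizable $(n-2)$--manifold $Z$ with non-empty boundary, such that
\begin{enumerate}
\item $Z$ is formal, and all products in $\widetilde H^*(Z;\bQ)$ vanish;
\item $b_i(Z)=b_{2k-i}(Z)$ for $0<i<2k$.
\end{enumerate}
Then $G$ acts freely on a simply connected rational homology $n$--sphere. The action can be chosen to be homologically trivial if $H_*(Z;\bZ)$ is torsion--free, and to be by diffeomorphisms isotopic to the identity if $U$ is simply connected.
\end{theorem}

\begin{proof}
Let $W=Z\times D^2$, with corners rounded, and $N=\partial W$. Then $N$ is stably parallelizable of dimension $2k$. It is simply connected, since it is the double of $Z\times [0,1]$, which is simply connected and has connected boundary. The inclusion $N\to W$ has a homotopy section $Z\times\{1\}\subset N$, so by duality
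\begin{equation}\label{eq:split}
H_i(N;\bZ)\cong H_i(W;\bZ)\oplus H^{2k-i}(W;\bZ).
\end{equation}

We determine the rational homotopy type of $N=(Z\times S^1)\cup(\partial Z\times D^2)$; see \cite{FHT} for background. Let $A$ be the algebra of rational polynomial forms on $Z$, and $K$ the ideal of forms vanishing on $\partial Z$. The decomposition shows that $N$ is modelled by the subalgebra $A\oplus Ky$ of $A\otimes\Lambda(y)$, where $|y|=1$ and $dy=0$. Here $(Ky)^2=0$. By Poincar\'e--Lefschetz duality, integration over $Z$ gives a quasi-isomorphism of $A$--modules from $Ky$ to the shifted dual $A^\vee[-2k]$. So $N$ is modelled by the square-zero extension $A\ltimes A^\vee[-2k]$. A quasi-isomorphism $A_1\to A_2$ induces quasi-isomorphisms
$$A_1\ltimes A_1^\vee[-2k]\longleftarrow A_1\ltimes A_2^\vee[-2k]\longrightarrow A_2\ltimes A_2^\vee[-2k].$$
By (1), it follows that $N$ is formal, and that for $0<i<2k$
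$$H^i(N;\bQ)=H^i\oplus D^i,\qquad H^i=H^i(W;\bQ),\quad D^i=\Hom(H^{2k-i},\bQ).$$
The only non-zero products of classes of positive degree are given by the duality pairings $H^{2k-i}\times D^i\to H^{2k}(N;\bQ)$.

Using (2), choose isomorphisms $\lambda\colon H^i\to D^i$ such that
$$\lambda(a)\,b+a\,\lambda(b)=0\qquad(a\in H^i,\ b\in H^{2k-i}).$$
For $i<k$ we may choose $\lambda$ arbitrarily, and this determines it for $i>k$. Since $k$ is odd, the condition for $i=k$ says that the form $\lambda(a)b$ on $H^k$ is symmetric, and a non-singular symmetric form exists in every rank. Extend $\lambda$ by zero on the $D^i$ and in degrees $0$ and $2k$. Then $u=1+\lambda$ is a unipotent automorphism of the algebra $H^*(N;\bQ)$, and $u^q=1+q\lambda$.

By Sullivan \cite[Theorems 10.3 and 12.7]{Su}, the self-equivalences of a simply connected finite complex map onto an arithmetic subgroup of the algebraic group of rational self-equivalences, and for a formal space this algebraic group maps onto the automorphism group of the rational cohomology algebra. The image of an arithmetic subgroup under a surjection of algebraic groups is arithmetic \cite{Bo}, and so contains a positive power of each rational unipotent element. Hence a power of $u$ is induced by a self-equivalence of $N$. By Proposition \ref{prop:power} there is a $G$--equivariant diffeomorphism $f$ with $f^*=1+q\lambda$ for some $q>0$. It preserves orientation.

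The manifold $M=M(f)$ is simply connected by van Kampen's theorem. For $0<i<2k$ the Mayer--Vietoris map
$$H^i\oplus H^i\to H^i\oplus D^i,\qquad (a,b)\mapsto (a-b,\,-q\lambda(b))$$
is an isomorphism, and $H^{2k}(W;\bQ)=0$. Thus $M$ is a rational homology sphere. This remains true if $f$ is replaced by a positive power, so the statement about isotopies follows from Proposition \ref{prop:isotopy}.

Suppose that $H_*(Z;\bZ)$ is torsion--free. Then so is $H_*(N;\bZ)$, by \eqref{eq:split}. For $0<i<n$ the group $H_i(M;\bZ)$ is finite, so the boundary map $H_i(M;\bZ)\to H_{i-1}(N;\bZ)$ is zero. Hence $H_i(M;\bZ)$ is a quotient of the $G$--module $H_i(W;\bZ)\oplus H_i(W;\bZ)$, which is trivial because $U$ is connected. Since $G$ preserves orientation, the action is homologically trivial.
\end{proof}

\section{Restrictions on homologically trivial actions}

We recall Browder's theorem \cite{Br}: if a finite group $G$ acts freely on a connected finite complex $X$, then
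\begin{equation}\label{eq:browder}
|G|\quad\text{divides}\quad\prod_{i\ge1}\exp H^{i+1}(G;H_i(X;\bZ)).
\end{equation}
The following is the exponent argument of \cite[Remark 3.7]{AH}.

\begin{proposition}\label{prop:rank}
If $(\cy p)^r$ acts freely and homologically trivially on a simply connected rational homology $n$--sphere $M$, with $n\ge5$, then $r\le n-3$.
\end{proposition}

\begin{proof}
Each factor in \eqref{eq:browder} divides $p$. By Poincar\'e duality, $H_i(M;\bZ)=0$ for $i=1$, $n-2$ and $n-1$.
\end{proof}

For a closed oriented manifold $M$ of dimension $2k+1$, with $k$ even, let $\kappa(M)=\sum_{i\le k}b_i(M)\in\cy2$ be the Kervaire semicharacteristic. Atiyah \cite{At} proved that it vanishes if $M$ has two independent vector fields, and so in particular if a $2$--torus acts freely. We will prove an analogue for finite groups.

\begin{theorem}\label{thm:kappa}
Let $p$ be an odd prime, and let $E=\cy p\times\cy p$ act freely on a closed, connected, oriented manifold $M$ of dimension $n\equiv1\pmod 4$, acting trivially on $H_*(M;\bZp)$. If $H_i(M;\bZp)\ne0$ for at most $p/3$ values of $i$, then $\kappa(M)=0$.
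\end{theorem}

Let $\zeta$ be a primitive $p$--th root of unity and $\cO=\bZp[\zeta]$. This is a discrete valuation ring with residue field $\bF_p$, and its uniformizer $\pi=\zeta-\zeta^{-1}$ satisfies $\bar\pi=-\pi$. For a bounded complex $C$ of $\cO$--modules with homology of finite length, put
$$\chi(C)=\sum(-1)^i\length_\cO H_i(C).$$
We will compute this invariant in two ways. The first is a twisted form of the usual relation between linking forms and semicharacteristics (compare \cite{LMP}).

\begin{lemma}\label{lem:parity}
Let $X$ be a closed, connected, oriented manifold of dimension $2k+1$, with $k$ even. Let $\cO_\omega$ be the local system defined by a homomorphism $\omega\colon\pi_1(X)\to\langle\zeta\rangle$. If $H_*(X;\cO_\omega)$ has finite length, then $\chi(C_*(X;\cO_\omega))\equiv\kappa(X)\pmod 2$.
\end{lemma}

\begin{proof}
Write $T_i=H_i(X;\cO_\omega)$, and let $t_i$ be the number of cyclic summands of $T_i$. We have $T_{2k+1}=0$, and by duality $T_i$ and $T_{2k-i}$ have the same length. So $\chi\equiv\length T_k\pmod 2$.

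Since $k$ is even, $T=T_k$ carries a non-singular skew-hermitian linking form $\mathrm{lk}\colon T\times T\to\bQ(\zeta)/\cO$. Let $m_a$ be the number of summands $\cO/\pi^a$ in $T$, and write $T[\pi^a]$ for the submodule killed by $\pi^a$. Then $\pi^a\,\mathrm{lk}$ induces a non-singular $\bF_p$--bilinear form on the $m_a$--dimensional space
$$T[\pi^a]\big/\big(T[\pi^{a-1}]+\pi T[\pi^{a+1}]\big).$$
This form is skew when $a$ is even, and then $m_a$ is even. Hence $\length T=\sum am_a\equiv\sum m_a=t_k\pmod2$.

The local system $\cO_\omega/\pi$ is the trivial system $\bF_p$, so $\dim H_i(X;\bF_p)=t_i+t_{i-1}$. Therefore $\sum_{i\le k}\dim H_i(X;\bF_p)\equiv t_k\pmod 2$. Computing with $\bZp$ instead, the same sum is congruent to $\kappa(X)$ plus the $p$--rank of the torsion subgroup of $H_k(X;\bZ)$. That rank is even, since the ordinary linking form is skew and $p$ is odd.
\end{proof}

\begin{lemma}\label{lem:three}
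Let $a,b,c\in\cO[z]$ be monic, and let $C$ be a bounded complex of finitely generated free modules over $\cO[z]/(abc)$. Suppose that multiplication by each of $a$, $b$ and $c$ is null-homotopic on $C$, and that
$$T_a=H_*(C/aC),\qquad T_b=H_*(C/bC),\qquad T_c=H_*(C/cC)$$
have finite length. Then $\chi(C)=0$.
\end{lemma}

\begin{proof}
The submodule of $C$ killed by $a$ is $bcC$, the submodule killed by $bc$ is $aC$, and similarly for the other permutations. The filtration $C\supset aC\supset abC$ shows that $\chi(C)$ is the Euler characteristic of $T_a\oplus T_b\oplus T_c$. So it is enough to find an exact differential of degree $-1$ on this sum.

Define $\delta\colon T_a\to T_b$ by $\delta[x]=[y]$, where $dx=ay$. This is well defined, since $y$ is determined modulo $bcC$, and $dy\in bcC$. Define $\delta\colon T_b\to T_c$ and $\delta\colon T_c\to T_a$ in the same way. The relation $dy\in bcC$ also shows that $\delta^2=0$.

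By symmetry it suffices to prove exactness at $T_b$. Let $[y]\in T_b$ with $\delta[y]=0$. After changing $y$ by an element of $bC$ we have $dy=bc\,w$ for some $w$, and then $dw\in aC$. Choose homotopies with $a=ds+sd$ and $c=dt+td$. Then $d(sw)=aw-s\,dw=av$ for some $v$, and
$$ay=d(sy)+bc\,sw=d(sy+b\,tsw)+ab\,tv.$$
Thus $x=sy+b\,tsw$ satisfies $dx=a(y-b\,tv)$, and $\delta[x]=[y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Let $L\le p/3$ be the number of non-zero groups $H_i(M;\bZp)$, and let $C_*(M)$ be the chain complex over $\bZp$ of an equivariant triangulation. Any product of $L$ elements of the augmentation ideal of $\bZp E$ is null-homotopic on $C_*(M)$. This is the standard ghost argument (see e.g.\ \cite{ABIM}). Indeed, each such element is central and kills each homology group. If $A'\to A\to A''$ is an exact triangle in the derived category, $x$ acts as zero on $A'$ and $y$ acts as zero on $A''$, then $xy$ acts as zero on $A$. The claim follows by induction over the truncations of $C_*(M)$.

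Write $E=\langle g,h\rangle$, and let
$$C=C_*(M)\otimes_{\bZp\langle g\rangle}\cO,$$
where $g$ acts on $\cO$ by $\zeta$. This is a complex of free modules over $\cO[z]/(z^p-1)$, with $z$ acting as $h$. It is rationally acyclic because $g$ acts trivially on $H_*(M;\bQ)$. Group the $p$ factors of $z^p-1=\prod_j(z-\zeta^j)$ into three products $a,b,c$, each with at least $L$ factors. Since $z-\zeta^j$ is the image of $h-g^j$, each of $a,b,c$ is null-homotopic on $C$. The complexes $C/aC$, $C/bC$ and $C/cC$ are rationally direct summands of $C$, so their homology has finite length. Lemma \ref{lem:three} gives $\chi(C)=0$.

On the other hand, $C$ is a twisted chain complex of $X=M/\langle g\rangle$, and $X$ has the same Betti numbers as $M$. By Lemma \ref{lem:parity}, $\kappa(M)=\kappa(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
A rational homology $n$--sphere $M$ has $\kappa(M)=1$ and $H_{n-1}(M;\bZ)=0$, so at most $n$ of its homology groups are non-zero. A non-cyclic $p$--group with $p$ odd contains $\cy p\times\cy p$. Hence the first statement follows from Theorem \ref{thm:kappa}.

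Now suppose that all the primes dividing $|G|$ are at least $3n$. Then all Sylow subgroups are cyclic, so $G$ is a semidirect product of cyclic groups of coprime orders. If $G$ is not cyclic, it contains a non-abelian subgroup $H=\cy p\rtimes\cy{q^s}$, for some primes $p\ne q$. For a finitely generated trivial module $A$ and $i>0$, a generator of $\cy{q^s}$ acts on $H^i(\cy p;A)$ as multiplication by $e^{\lceil i/2\rceil}$, where the order of $e$ modulo $p$ is divisible by $q$. So $H^i(H;A)$ has no $p$--torsion for $0<i<2q-1$. As $n+1<2q-1$, this contradicts \eqref{eq:browder}.
\end{proof}

The bound $p/3$ in Theorem \ref{thm:kappa} has the right order of magnitude.

\begin{example}
Let $E$ act on $\CP^{p-1}$ through the cyclic permutation of coordinates and the matrix $\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})$. The points with non-trivial isotropy form a finite set, and their isotropy groups have order $p$. Let $V$ be the sum of $p+1$ characters of $E$ whose kernels are the $p+1$ subgroups of order $p$. Each of these subgroups fixes exactly one line in $V$. So the bundle $\CP^{p-1}\times V$ has an equivariant unit section over the finite set, and the section extends over the free cells because $S(V)$ is $2p$--connected. Its orthogonal complement $\xi$ has complex rank $p$, and $E$ acts freely on the sphere bundle $M=S(\xi)$.

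The manifold $M$ has dimension $4p-3$, and the homology of $\CP^{p-1}\times S^{2p-1}$. It has $2p$ non-zero homology groups, all infinite cyclic. Thus the action is homologically trivial, while $\kappa(M)=p\equiv 1\pmod 2$.
\end{example}

\section{Construction of the actions}

It remains to construct manifolds $Z$ as in Theorem \ref{thm:criterion}. Let $n=2k+1$ with $k$ odd, and $d=\dim U$. We treat two cases together, choosing in each an even integer $w$ and setting $\ell=k-w/2$.

\smallskip
\emph{Case I.} $U=SU(m)$ and $n\ge12m^2$. Take $w=4d$. Then $\ell>w$.

\emph{Case II.} $U=T^r$ and $n\ge r+19$, with $r\ge 1$. Take the even number $w\in\{r+3,r+4\}$. Then $\ell\ge7$.
\smallskip

We write $P_Y(x)=\sum b_i(Y)x^i$ for Poincar\'e polynomials, and $P=P_U$. The polynomial $P$ is monic and palindromic of degree $d$. In Case II we give $BU=(\CP^\infty)^r$ its usual even-dimensional cells.

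\begin{lemma}\label{lem:koszul}
The principal $T^j$--bundle over the $2s$--skeleton of $BT^j$ has torsion--free homology. For $s=1$ its Poincar\'e polynomial is
$$(1+x)+(jx^2-x)(1+x)^j.$$
\end{lemma}

\begin{proof}
Let $S=H^*(BT^j;\bZ)$ and $\Lambda=H^*(T^j;\bZ)$. The $E_2$--term of the Serre spectral sequence is the Koszul complex $S\otimes\Lambda$, truncated above column $2s$. The full Koszul complex is exact except for the unit. So $E_3=E_\infty$ consists of the unit and, in column $2s$, the cokernel of $S^{2s-2}\otimes\Lambda\to S^{2s}\otimes\Lambda$. This cokernel embeds in $S^{2s+2}\otimes\Lambda$, and is therefore free. For $s=1$, counting ranks gives $1+jx^2(1+x)^j-x\big((1+x)^j-1\big)$.
\end{proof}

We will use the following principal $U$--bundles $F$ as building blocks. In Case I, let $F$ be the join $U*U$, with base the suspension of $U$. It has dimension $2d+1$, and
\begin{equation}\label{eq:join}
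P_F=1+x(P-1)^2\equiv 1+x\pmod P.
\end{equation}
In Case II, for $2\le j\le r$, let $F_j$ be the restriction of the universal $T^r$--bundle to the wedge of the first $j$ two-cells of $BT^r$. It has dimension $r+2$, and is the product of $T^{r-j}$ with the bundle of Lemma \ref{lem:koszul} for $s=1$. So its homology is torsion--free, and
\begin{equation}\label{eq:torus}
P_{F_j}\equiv(1+x)^{r-j+1}\pmod P.
\end{equation}

\begin{lemma}\label{lem:poly}
Let $g\in\bZ[x]$ have degree at most $w$, with $g(-1)=0$. Then $g=\Sigma+hP$, where $h\in\bZ[x]$ has degree at most $w-d$, and $\Sigma$ is a sum (with repetitions) of terms $x^iP_F$, for building blocks $F$ with $0\le i\le w-\dim F$.
\end{lemma}

\begin{proof}
It suffices to find such a $\Sigma$ with $g\equiv\Sigma\pmod P$.

In Case I write $g=(1+x)g_1$, and reduce $g_1$ modulo $P$ to a polynomial of degree less than $d$. Replace each negative term $-x^i$ by $x^i(P-1)$. This gives $g_2\equiv g_1 \pmod P$ with non-negative coefficients and degree at most $2d-1$. By \eqref{eq:join} we may take $\Sigma=g_2P_F$.

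In Case II we have $P=(1+x)^r$. For $1\le i\le r-1$ and $j=r-i+1$, formula \eqref{eq:torus} gives
$$P_{F_j}\equiv(1+x)^i,\qquad xP_{F_j}\equiv-(1+x)^i\pmod{(1+x)^{i+1}}.$$
So we can match $g$ modulo $(1+x)^{i+1}$ successively for $i=1,\dots,r-1$, adding copies of one of these two terms at each step.
\end{proof}

\begin{proposition}\label{prop:complex}
There is a principal $U$--bundle $Y\to B$ over a finite complex, and a subcomplex $B_0\subset B$, with the following properties.
\begin{enumerate}
\item $\dim B_0\le\ell$ and $\dim B\le\ell+w-d$. The cells of $B$ outside $B_0$ have dimension at least $\ell$, and $B$ retracts onto $B_0$.
\item $Y$ is $(\ell-1)$--connected, and $b_i(Y)=b_{2k-i}(Y)$ for $0<i<2k$.
\item $Y$ is formal, and all products in $\widetilde H^*(Y;\bQ)$ vanish.
\item In Case II, $H_*(Y;\bZ)$ is torsion--free.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B_0$ be the $\ell$--skeleton of a CW model for $BU$ with finite skeleta, and let $Y_0\to B_0$ be the restriction of the universal bundle. Then $Y_0$ is $(\ell-1)$--connected, has dimension at most $\ell+d$, and has Euler characteristic zero. Define
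$$g(x)=x^{-\ell}\big(x^k-(P_{Y_0}(x)-1)\big).$$
This is a polynomial of degree at most $w$, and $g(-1)=0$ because $k$ is odd. Write $g=\Sigma+hP$ as in Lemma \ref{lem:poly}, and $h=h_+-h_-$, where $h_\pm$ have non-negative coefficients and degree at most $w-d$. Put $h_-^*(x)=x^{w-d}h_-(1/x)$.

Let $F$ be a building block, or $U$ itself. Since $\dim F/U\le\ell$, it is classified by a cellular map $F/U\to B_0$. Use this map to glue $(F/U)\times S^{\ell+i}$ to $B_0$ along $(F/U)\times\{*\}$. The result retracts onto $B_0$, and we pull back $Y_0$ along the retraction. On total spaces this adds a summand $H_{*-\ell-i}(F;\bZ)$ to the homology, and so adds $x^{\ell+i}P_F$ to the Poincar\'e polynomial.

Perform this operation once for each term $x^iP_F$ of $\Sigma$, and, with $F=U$, once for each monomial $x^i$ of $h_++h_-^*$, counted with multiplicity. Call the result $Y\to B$. Property (1) and the connectivity of $Y$ are clear, and (4) follows from Lemma \ref{lem:koszul}. Moreover
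$$P_Y-1=x^k-x^\ell g+x^\ell\Sigma+x^\ell(h_++h_-^*)P=x^k+x^\ell(h_-+h_-^*)P.$$
Since $2k=2\ell+w$ and $P$ is palindromic, the coefficients of this polynomial are symmetric about the degree $k$. This proves (2).

In Case I, property (3) holds because $Y$ is $(\ell-1)$--connected of dimension at most $\ell+w<2\ell$. In Case II we use the argument familiar from Golod rings. Let $s=\lfloor\ell/2\rfloor$, and choose a rational model $A$ for $B$ which vanishes above degree $\dim B$. Then $Y$ has a model $A\otimes\Lambda(y_1,\dots,y_r)$, with $dy_i\in A^2$. Filter this model by the degree in $A$. The map $H^p(BU;\bQ)\to H^p(B;\bQ)$ is bijective for $p<2s$ and injective for $p=2s$. By exactness of the Koszul complex, the $E_3$--term of the spectral sequence therefore vanishes in the columns $p<2s$, apart from the unit. So every class of positive degree is represented by a cocycle in the ideal
$$J=A^{\ge2s}\otimes\Lambda(y_1,\dots,y_r).$$
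Now $J^2=0$, because $4s\ge2\ell-2>\ell+4\ge\dim B$. A linear choice of representatives in $J$ is then a quasi-isomorphism of algebras from $H^*(Y;\bQ)$, with trivial products, to the model.
\end{proof}

To pass to manifolds we use Wall's embedding theorem \cite{W1}. It states that if $B$ is a finite complex of dimension at most $\beta$, and $V_0$ is a manifold of dimension $v\ge\beta+3$, then any $(2\beta-v+1)$--connected map $B\to V_0$ is homotopic to a homotopy equivalence onto a compact codimension zero submanifold.

\begin{proof}[Proof of Theorems A and B]
Put $\beta=\ell+w-d$ and
$$v=n-2-d=2\ell+w-d-1.$$
Since $v\ge2\ell+1$, there is an open set $V_0\subset\bR^v$ homotopy equivalent to $B_0$. By Proposition \ref{prop:complex}(1), the retraction $B\to B_0\simeq V_0$ is $\ell$--connected. In both cases
$$2\beta-v+1=w-d+2\le\ell\qquad\text{and}\qquad v-\beta=\ell-1\ge3.$$
Wall's theorem gives a compact codimension zero submanifold $V\subset\bR^v$ homotopy equivalent to $B$. Let $Z\to V$ be a smooth principal $U$--bundle corresponding to $Y\to B$. Then $Z\simeq Y$ is a compact $(n-2)$--manifold with non-empty boundary, on which $U$ acts freely. It is parallelizable, since $V$ is parallelizable and the vertical tangent bundle is trivial. By Proposition \ref{prop:complex}, $Z$ satisfies the hypotheses of Theorem \ref{thm:criterion}.

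In Case I the group $U=SU(m)$ is simply connected, and we obtain Theorem A; every finite group embeds in some $SU(m)$. In Case II the homology of $Z$ is torsion--free, and every finite abelian group of rank $r$ embeds in $T^r$. This gives the first statement of Theorem B. The second is Proposition \ref{prop:rank}.
\end{proof}

\begin{remark}
The manifolds $M$ constructed here are $(\ell-1)$--connected, by \eqref{eq:split} and the Mayer--Vietoris sequence. Apart from degrees $0$ and $n$, their homology lies in degrees $\ell\le i\le\ell+w$, and $w$ does not depend on $n$. For $G=(\cy p)^r$ we therefore get at most $r+6$ non-zero homology groups in positive degrees, while \eqref{eq:browder} requires at least $r$. So Browder's bound is sharp up to an additive constant on rational homology spheres of every dimension $n\ge r+19$ with $n\equiv3\pmod 4$.
\end{remark}

\end{document}
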